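# A short proof of the distance formula for hierarchically hyperbolic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Behrstock–Hagen–Sisto distance formula, and the existence of hierarchy paths, directly from the axioms. Take any path from $x$ to $y$, and record in each hyperbolic space the furthest progress it has made so far. These running maxima are monotone by definition, and a short extremal argument shows that they are coarsely the coordinates of points of the space. The proof quotes no result about hierarchically hyperbolic spaces and does not use the large links axiom.

## 1. Introduction

Write $[t]_s=t$ if $t\ge s$, and $[t]_s=0$ otherwise.

**Theorem** ([BHS, Theorems 4.5 and 4.4]). *Let $(X,\mathfrak S)$ be a hierarchically hyperbolic space (HHS).*

**(a)** *There is $s_0$ such that for every $s\ge s_0$ there are $K,C$ with*
$$K^{-1}d_X(x,y)-C\ \le\ \sum_{U\in\mathfrak S}\big[d_{\mathcal CU}(\pi_U(x),\pi_U(y))\big]_s\ \le\ K\,d_X(x,y)+C\qquad\text{for all }x,y\in X.$$

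**(b)** *There is $D_0$ such that any two points of $X$ are joined by a $(D_0,D_0)$-quasigeodesic whose projection to every $\mathcal CU$ is an unparameterized $(D_0,D_0)$-quasigeodesic.*

**Previous proofs.** For mapping class groups the theorem is due to Masur and Minsky [MM]. I know of three proofs in general.

- Behrstock, Hagen and Sisto [BHS] first prove the realization theorem for consistent tuples, generalizing [BKMM]. This uses a partial order on domains, a "passing up" lemma and a double induction. They then retract $X$ onto the hull of $\{x,y\}$, colour the domains using Dilworth's theorem, and remove backtracking from a path one level and one colour at a time.
- Bowditch [Bo] shows that hulls in suitable coarse median spaces are quasi-isometric to CAT(0) cube complexes, and deduces the theorem. In an HHS, the coarse median is constructed using the realization theorem.
- Durham [D1] deduces the theorem from a different cubical model of hulls, and gives a simplified account of the two-point model in [D2]. This route also uses the realization theorem.

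**What is new.** The hard direction is the construction of a short path from $x$ to $y$. Two devices replace the machinery above.

1. A *running maximum* gives monotonicity in all domains at once (§5). No hulls, medians, cube complexes or path surgery are needed.
2. The resulting tuples are realized by maximizing two bounded integers (§4). No order on transverse domains or passing-up lemma is needed, and nesting and transversality are treated as a single case.

The proof uses neither the large links axiom nor the axiom comparing $\rho^U_W$ with $\rho^V_W$ for $U\sqsubseteq V$. So the theorem holds under strictly weaker hypotheses, under which the general realization theorem is false (§6). All constants depend only on $s$ and on the data $E,n,\theta_u$ of §2. The combination theorems of [BHS] are separate results and are not treated here.

**Borrowed ideas.** The count in §3 is standard; compare [BHS, §4.4], and [PT] and the references there. Enlarging an orthogonal family by a "last" large domain is the strategy of the realization theorems in [BKMM, BHS]. Property (B) below appears for nested domains in [BHS, §1.3]. Coordinatewise maxima are modelled on the join operation in an interval of a median algebra.

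## 2. The axioms, normalized

The Gromov product is $(a|b)_c=\frac12\big(d(a,c)+d(b,c)-d(a,b)\big)$. It is nonnegative and 1-Lipschitz in each of its three variables. It is at most the distance from $c$ to any geodesic joining $a$ to $b$, and
$$(a|b)_c+(a|c)_b=d(b,c).\tag{1}$$

Here are the parts of [BHS, Definition 1.1] that we use, with one constant $E\ge1$. Any two points of $X$ are joined by an $(E,E)$-quasigeodesic. Each *domain* $U\in\mathfrak S$ has a geodesic space $\mathcal CU$ in which $(a|c)_o\ge\min\{(a|b)_o,(b|c)_o\}-E$.

1. **Projections.** Each $\pi_U(x)\subset\mathcal CU$ is nonempty of diameter at most $E$. The map $\pi_U$ is $(E,E)$-coarsely Lipschitz and has $E$-quasiconvex image.
2. **Relations.** Nesting $\sqsubseteq$ is a partial order, with a greatest element if $\mathfrak S\neq\emptyset$. Chains have at most $n$ elements, where $n\ge1$. Orthogonality $\perp$ is a symmetric relation between incomparable domains, and $W\sqsubseteq U\perp V$ implies $W\perp V$. If $U\sqsubseteq T$ and some $V\sqsubseteq T$ is orthogonal to $U$, then all such $V$ are nested in a single $T'\sqsubsetneq T$.

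Incomparable domains that are not orthogonal are *transverse*, written $U\pitchfork V$. We write
$$U\to V\quad\text{if}\quad U\pitchfork V\ \text{ or }\ U\sqsubsetneq V.$$
In this case there is a nonempty set $\rho^U_V\subset\mathcal CV$ of diameter at most $E$.

3. **Transverse consistency.** If $U\pitchfork V$ and $x\in X$, then $d(\pi_V(x),\rho^U_V)\le E$ or $d(\pi_U(x),\rho^V_U)\le E$.
4. **Nested consistency and bounded geodesic image.** If $U\sqsubsetneq V$, there is a coarse map $\rho^V_U$ from $\mathcal CV$ to $\mathcal CU$. If $d(\pi_V(x),\rho^U_V)>E$, then $\pi_U(x)\cup\rho^V_U(\pi_V(x))$ has diameter at most $E$. A geodesic at distance more than $E$ from $\rho^U_V$ has $\rho^V_U$-image of diameter at most $E$.
5. **Partial realization.** Given a pairwise orthogonal family $\mathcal U$ and points $c_U\in\pi_U(X)$ for $U\in\mathcal U$, there is $z\in X$ such that, for all $U\in\mathcal U$, we have $d(\pi_U(z),c_U)\le E$, and $d(\pi_V(z),\rho^U_V)\le E$ whenever $U\to V$.
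6. **Uniqueness.** For each $\kappa$ there is $\theta_u(\kappa)$ such that $d_X(x,y)\ge\theta_u(\kappa)$ implies $d(\pi_U(x),\pi_U(y))\ge\kappa$ for some $U$.

Make $X$ a graph by joining distinct points at distance at most $2E$, and let $d$ be the graph metric. Sampling quasigeodesics at integer times shows that the graph is connected and that $d$ is quasi-isometric to $d_X$.

Choose points $x_U\in\pi_U(x)$, and for $U\to V$ replace $\rho^U_V$ by one of its points. Divide the metric of every $\mathcal CU$ by $\Lambda=2E^2+3E\ge5E$. Put
$$d_U(x,y)=d(x_U,y_U),\qquad \sigma_s(x,y)=\sum_U[d_U(x,y)]_s .$$
The axioms now give the following.

- **(H)** In each $\mathcal CU$, $(a|c)_o\ge\min\{(a|b)_o,(b|c)_o\}-1$.
- **(L)** $d_U(p,q)\le d(p,q)$.
- **(T)** If $U\pitchfork V$ and $p\in X$, then $d(p_V,\rho^U_V)\le1$ or $d(p_U,\rho^V_U)\le1$.
- **(B)** If $U\to V$ and $d_U(p,q)>1$, then every geodesic from $p_V$ to $q_V$ passes within 1 of $\rho^U_V$. In particular, $(p_V|q_V)_{\rho^U_V}>1$ implies $d_U(p,q)\le1$.
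- **(P)** Let $\mathcal U$ be pairwise orthogonal, and for $U\in\mathcal U$ let $b_U$ lie on a geodesic from $x_U$ to $y_U$. Then there is $z\in X$ such that, for all $U\in\mathcal U$, we have $d(z_U,b_U)\le1$, and $d(z_V,\rho^U_V)\le1$ whenever $U\to V$.
- **(U)** For each $r$ there is $\theta(r)$ such that $d(p,q)\le\theta(r)$ whenever $d_U(p,q)\le r$ for all $U$.

Property (P) follows from axiom 5 and quasiconvexity, and only (B) needs further comment. Suppose that, before rescaling, a geodesic from $p_V$ to $q_V$ stays more than $5E$ from the point $\rho^U_V$. If $U\pitchfork V$, axiom 3 puts both $\pi_U(p)$ and $\pi_U(q)$ within $E$ of the set $\rho^V_U$, so $d(p_U,q_U)\le5E$. If $U\sqsubsetneq V$, axiom 4 gives $d(p_U,q_U)\le3E$.

Let $\delta_U$ be the original distance between $\pi_U(x)$ and $\pi_U(y)$. Then $\delta_U\le\Lambda d_U(x,y)\le\delta_U+\Lambda$. Hence for $s\ge s_0:=10\Lambda$,
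$$\tfrac{\Lambda}{2}\,\sigma_{s/\Lambda+1}(x,y)\ \le\ \sum_U[\delta_U]_s\ \le\ \Lambda\,\sigma_{10}(x,y).\tag{2}$$
So it suffices to prove the theorem in the normalized setting.

The *depth* of $U$ is the largest size of a chain with least element $U$. It lies in $\{1,\dots,n\}$, and it increases on passing to a properly nested domain.

**Lemma 1.** *A pairwise orthogonal family has at most $n$ members. A family with no transverse pair has at most $n^2$ members.*

*Proof.* If $k\ge2$ pairwise orthogonal domains are nested in $T$, then $k-1$ of them are nested in some $T'\sqsubsetneq T$. Iterating gives a chain of size $k$, so $k\le n$. In a family with no transverse pair, the members of any given depth are pairwise orthogonal. ∎

## 3. The lower bound on distance

**Proposition 2.** *For all $x,y\in X$, we have $\sigma_{10}(x,y)\le 2n^2\,d(x,y)$.*

*Proof.* Call $U$ *active* at $p\in X$ if $x_U,y_U,p_U$ are pairwise more than 2 apart. Transverse domains $U,V$ cannot both be active at $p$. Otherwise at most one of $x,y,p$ would project within 1 of $\rho^V_U$, and at most one within 1 of $\rho^U_V$, so one of the three would violate (T). By Lemma 1, at most $n^2$ domains are active at $p$.

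Let $x=x_0,\dots,x_m=y$ be a geodesic in the graph, and suppose $\ell=d_U(x,y)\ge10$. By (L), for each integer $j$ with $2\le j<\ell-3$ there is an $i\geq 1$ with $d_U(x,x_i)\in(j,j+1]$. Then $U$ is active at $x_i$. Thus $U$ is active at no fewer than $\ell-5\ge\ell/2$ of the points $x_1,\dots,x_m$. Summing over $U$ gives $\frac12\sigma_{10}(x,y)\le n^2m$. ∎

## 4. Coordinatewise maxima are realized

Fix $x,y\in X$. For each $U$, let $\ell_U=d_U(x,y)$ and choose a geodesic $\gamma_U:[0,\ell_U]\to\mathcal CU$ from $x_U$ to $y_U$. The *height* of $q\in\mathcal CU$ is
$$h(q)=(q|y_U)_{x_U}=\ell_U-(q|x_U)_{y_U}\in[0,\ell_U].$$
The function $h$ is 1-Lipschitz, and $h(\gamma_U(t))=t$. Moving the base points of these two products to $\gamma_U(t)$ gives
$$(q|y_U)_{\gamma_U(t)}\ge h(q)-t,\qquad (q|x_U)_{\gamma_U(t)}\ge t-h(q).\tag{3}$$

**Proposition 3.** *Let $A\subset X$ be finite and nonempty. Put $\mu_U=\max_{a\in A}h(a_U)$ and $b_U=\gamma_U(\mu_U)$. Then there is $z\in X$ with*
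$$d(z_U,b_U)\le D:=5n^2+4\qquad\text{for all }U.$$

*Proof.* We first show that the tuple $(b_U)$ obeys (B) as if it were a point of $X$.

**Step 1.** *Let $U\to V$, $\rho=\rho^U_V$ and $p\in X$. If $(p_V|b_V)_\rho>4$, then $d(p_U,b_U)\le2$.*

The hypothesis gives $d(b_V,\rho)>4$. Suppose first that $\ell_U\le1$. Since $b_V$ lies on $\gamma_V$,
$$(x_V|b_V)_\rho+(y_V|b_V)_\rho=d(b_V,\rho)+(x_V|y_V)_\rho>4 .$$
So $(e_V|b_V)_\rho>2$ for some $e\in\{x,y\}$, and (H) gives $(p_V|e_V)_\rho>1$. By (B), $d(p_U,b_U)\le d_U(p,e)+\ell_U\le2$.

Now suppose $\ell_U>1$. By (B), $\rho$ is within 1 of some $\gamma_V(t)$, and then $|\mu_V-t|>3$.

- Suppose $\mu_V>t+3$. Choose $a\in A$ with $h(a_V)=\mu_V$. By (3), both $(a_V|y_V)_\rho$ and $(b_V|y_V)_\rho$ exceed 2, and so $(p_V|y_V)_\rho>1$ by (H). By (B), both $a_U$ and $p_U$ are within 1 of $y_U$. Hence $\mu_U\ge\ell_U-1$, so $b_U$ is also within 1 of $y_U$.
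- Suppose $\mu_V<t-3$. By (3), $(a_V|x_V)_\rho>2$ for every $a\in A$. Likewise $(b_V|x_V)_\rho>2$, and so $(p_V|x_V)_\rho>1$ by (H). By (B), $p_U$ and all the $a_U$ are within 1 of $x_U$. Hence $\mu_U\le1$, so $b_U$ is also within 1 of $x_U$.

This proves Step 1. Next, among the domains in which a given point disagrees with $(b_U)$, we find a "last" one.

**Step 2.** *Let $z\in X$ and $r\ge4$, and suppose that $\mathcal R=\{U: d(z_U,b_U)>r\}$ is nonempty. Then there is $W\in\mathcal R$ such that $d(b_V,\rho^W_V)\le r+4$ whenever $W\to V$.*

Consider the points that lie beyond $b_U$ as seen from $z$:
$$H_U=\{p\in X:(p_U|z_U)_{b_U}\le2\}.$$
Since $(x_U|y_U)_{b_U}=0$, (H) shows that $H_U$ contains $x$ or $y$. So the integers $d(z,H_U)$ are bounded independently of $U$. Choose $W\in\mathcal R$ maximizing $d(z,H_W)$.

Suppose that $W\to V$ and that $\rho=\rho^W_V$ satisfies $d(b_V,\rho)>r+4$. Since $W\in\mathcal R$, Step 1 gives $(z_V|b_V)_\rho\le4$. By (1),
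$$d(z_V,b_V)\ge(z_V|\rho)_{b_V}>r\ge4 .$$
In particular $V\in\mathcal R$ and $z\notin H_V$.

Let $p$ be the penultimate vertex of a shortest path from $z$ to $H_V$. By (L), $(p_V|z_V)_{b_V}\le3$. As $(z_V|\rho)_{b_V}>4$, (H) forces $(p_V|\rho)_{b_V}\le4$. So $(p_V|b_V)_\rho>4$ by (1). Step 1 now gives $d(p_W,b_W)\le2$, whence $p\in H_W$. Therefore $d(z,H_W)<d(z,H_V)$, contrary to the choice of $W$.

**Step 3.** *Choice of $z$.*

The *weight* $w(\mathcal U)$ of a pairwise orthogonal family $\mathcal U$ is the sum of the depths of its members. It is at most $n^2$ by Lemma 1. Call $\mathcal U$ *good* if
$$d(b_V,\rho^U_V)\le5w(\mathcal U)+3\qquad\text{whenever }U\in\mathcal U\text{ and }U\to V .$$
The empty family is good. Let $\mathcal U$ be a good family of largest weight $w$, and put $r=5w+4\le D$. Let $z$ be given by (P), taking any point if $\mathcal U$ is empty. Then
$$d(z_V,b_V)\le r\qquad\text{if }V\in\mathcal U,\text{ or if }U\to V\text{ for some }U\in\mathcal U.\tag{4}$$

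We claim that $d(z_V,b_V)\le r$ for every $V$. If not, Step 2 gives $W$ with $d(z_W,b_W)>r$ and with $d(b_V,\rho^W_V)\le5(w+1)+3$ whenever $W\to V$. By (4), each $U\in\mathcal U$ satisfies $W\perp U$ or $W\sqsubsetneq U$.

If $W$ is orthogonal to every member of $\mathcal U$, add it to $\mathcal U$. Otherwise $W\sqsubsetneq U$ for some $U\in\mathcal U$. Then $W$ is orthogonal to all the other members, and we replace $U$ by $W$. Either way we obtain a good family of weight at least $w+1$, a contradiction. ∎

## 5. Proof of the theorem

We may assume $x\ne y$. Take any edge path $x=x_0,\dots,x_m=y$, and form the running maxima
$$\mu_U(i)=\max_{j\le i}h\big((x_j)_U\big).$$
Each $\mu_U$ is nondecreasing, and goes from $0$ to $\ell_U$ in increments of at most 1. Proposition 3, with $A=\{x_0,\dots,x_i\}$, gives $z_i\in X$ whose projection to each $\mathcal CU$ is within $D$ of $\gamma_U(\mu_U(i))$. We may take $z_0=x$ and $z_m=y$.

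Fix $s>0$ and define $0=i_0<\dots<i_k=m$ as follows. Let $i_{j+1}$ be the first $i>i_j$ such that $i=m$ or $\mu_U(i)-\mu_U(i_j)\ge s$ for some $U$. Put $p_j=z_{i_j}$. For $j<j'$ put $\Delta_U(j,j')=\mu_U(i_{j'})-\mu_U(i_j)$, so that
$$\big|d_U(p_j,p_{j'})-\Delta_U(j,j')\big|\le2D.\tag{5}$$
Since $\Delta_U(j,j+1)\le s+1$ for all $U$, property (U) gives
$$d(p_j,p_{j+1})\le M:=\theta(s+2D+1).\tag{6}$$
Every step $j\mapsto j+1$, except perhaps the last, can be charged to a domain $U$ for which $\mu_U$ gains at least $s$. By monotonicity, a domain charged $c$ times gains at least $cs$. Hence
$$s\,(j'-j-1)\le\sum_U[\Delta_U(j,j')]_s.\tag{7}$$

**(a)** For $j=0$ and $j'=k$, the right side of (7) is $\sigma_s(x,y)$. By (6), $d(x,y)\le Mk$. Together with Proposition 2, this gives
$$\frac{\sigma_{10}(x,y)}{2n^2}\ \le\ d(x,y)\ \le\ \theta(s+2D+1)\Big(\frac{\sigma_s(x,y)}{s}+1\Big)\qquad\text{for every }s>0 .$$
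By (2), and since $d$ is quasi-isometric to $d_X$, this is the distance formula.

**(b)** Take $s=4D$. If $\Delta_U(j,j')\ge s$, then (5) gives $d_U(p_j,p_{j'})\ge\frac12\Delta_U(j,j')\ge10$. By Proposition 2 and (7),
$$2n^2\,d(p_j,p_{j'})\ \ge\ \sigma_{10}(p_j,p_{j'})\ \ge\ 2D\,(j'-j-1).$$
With (6), this shows that $\alpha(t)=p_{\lfloor t\rfloor}$, for $t\in[0,k]$, is a uniform quasigeodesic from $x$ to $y$.

Given $U$, let $\varphi:[0,k]\to[0,\ell_U+1]$ be the increasing homeomorphism that linearly interpolates $\varphi(j)=\mu_U(i_j)+j/k$. Then $|\varphi(t)-\mu_U(i_{\lfloor t\rfloor})|\le s+2$. By (5), the map $u\mapsto\alpha(\varphi^{-1}(u))_U$ preserves distances up to an additive error of $2D+2s+4$. So $\alpha$ projects to a uniform unparameterized quasigeodesic in $\mathcal CU$. ∎

## 6. The hypotheses are strictly weaker

Let $X=[0,\infty)$. Take as pairwise transverse domains the intervals $I_k=[k^2,(k+1)^2]$ for $k\ge0$, with $\mathcal CI_k=I_k$. Define all projections and $\rho$-points by nearest-point projection. Add a greatest domain whose hyperbolic space is a point. Axioms 1–6 hold; uniqueness holds because the lengths of the $I_k$ tend to infinity.

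The large links axiom fails, since it would bound the number of intervals in which two points can have distant projections. The general realization theorem also fails: the tuple of right endpoints is consistent, but every point of $X$ projects to the left endpoint of all but finitely many $I_k$. The proof above still applies.
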